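\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{{\vec{q}}}
\newcommand{\qm}{{\bm{q}}}
\DeclareMathOperator{\sgn}{sgn}

\title[Multilinear Marcinkiewicz-Zygmund inequalities]{A short proof of the multilinear Marcinkiewicz-Zygmund inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vector-valued inequalities, multilinear operators, change of density}
\subjclass[2020]{Primary: 47H60, 47A63. Secondary: 46E30}

\begin{document}

\begin{abstract}
Carando, Mazzitelli and Ombrosi determined, apart from one range of exponents, when every bounded multilinear operator $L^{q_1}\times\cdots\times L^{q_m}\to L^p$, $1\le p<\infty$, has an $\ell^r$-valued extension, and in many cases they found the best constant $k_{\q,p}(r)$. We derive their theorem, constants included, from the linear case by means of the estimate
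\[
\prod_{i=1}^m k_{q_i,p}(r)\le k_{\q,p}(r)\le k_{q_1,p}(r)\prod_{i=2}^m k_{q_i,\min\{p,r\}}(r)
\]
and the three lines theorem. The upper bound takes a single change of density. In a separate argument we settle the remaining range, where the multilinear and linear answers turn out to differ.
\end{abstract}

\maketitle

\section{Introduction and main results}

The question of which $\ell^r$-valued inequalities hold for all operators between two Lebesgue spaces goes back to Marcinkiewicz and Zygmund \cite{MZ}. For a finite family $f=(f_k)_{k\in J}$ of functions in $L^q(\mu)$, write
\[
|f|_r=\Big(\sum_{k\in J}|f_k|^r\Big)^{1/r},\qquad \|f\|_{q,r}=\big\|\,|f|_r\big\|_{L^q(\mu)},
\]
with a maximum if $r=\infty$. Given $1\le p,q,r\le\infty$, let $k_{q,p}(r)\in[1,\infty]$ be the best constant $C$ in
\[
\|(Tf_k)_k\|_{p,r}\le C\,\|T\|\,\|f\|_{q,r},
\]
where the measures, the bounded operator $T\colon L^q(\mu)\to L^p(\nu)$ and the family $f$ are arbitrary. For instance, $k_{\infty,1}(2)$ is Grothendieck's constant. These constants were studied in \cite{GaMa,DJ}, and Defant and Junge completed the list of cases in which they are finite. It is convenient to arrange that list as follows.

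\begin{theorem}[\cite{DJ}]\label{linear}
Let $1\le p<\infty$ and $1\le q,r\le\infty$. Then $k_{q,p}(r)<\infty$ if and only if the triple $(q,p,r)$ satisfies at least one of the conditions
\begin{gather*}
{\rm(a)}\ q=1,\qquad {\rm(b)}\ r=2,\qquad {\rm(c)}\ q\le r\le p,\\
{\rm(d)}\ q<r<2,\qquad {\rm(e)}\ 2<r<p.
\end{gather*}
\end{theorem}

Now let $T\colon L^{q_1}(\mu_1)\times\cdots\times L^{q_m}(\mu_m)\to L^p(\nu)$ be bounded and $m$-linear. Finite families $f^i$ in $L^{q_i}(\mu_i)$ give rise to the multi-indexed family
\[
T[f^1,\dots,f^m]=\big(T(f^1_{k_1},\dots,f^m_{k_m})\big)_{k_1,\dots,k_m}.
\]
For $\q=(q_1,\dots,q_m)$, let $k_{\q,p}(r)\in[1,\infty]$ be the best constant $C$ for which
\[
\|T[f^1,\dots,f^m]\|_{p,r}\le C\,\|T\|\prod_{i=1}^m\|f^i\|_{q_i,r}
\]
holds for all measures, operators and families. The case $r=2$ was treated by Grafakos and Martell \cite{GrMa} and, for Banach lattices, by Bombal, P\'erez-Garc\'ia and Villanueva \cite{BPV}. Our purpose is to give a short proof of the following result of Carando, Mazzitelli and Ombrosi.

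\begin{theorem}[{\cite[Thm.~1.3]{CMO}}]\label{main}
Let $1\le q_1,\dots,q_m\le\infty$ and $1\le p<\infty$. Put $\qm=\max_i q_i$ and $R=\{r\in[1,\infty]:k_{\q,p}(r)<\infty\}$.
\begin{enumerate}
\item[\rm(i)] Let $\qm\le p$.
\begin{enumerate}
\item[\rm(ia)] For $p\le2$, we have $R=[\qm,2]$ if $\qm>1$, and $R=[1,\infty]$ if $\qm=1$.
\item[\rm(ib)] For $\qm\ge2$, we have $R=[2,p]$.
\item[\rm(ic)] For $\qm\le2\le p$, we have $R=[\qm,p]$ if $\qm>1$, and $R=[1,\infty]$ if $\qm=1$.
\end{enumerate}
\item[\rm(ii)] Let $p<\qm$.
\begin{enumerate}
\item[\rm(iia)] For $\qm\le2$, we have $R=(\qm,2)\cup\{2\}$.
\item[\rm(iib)] For $p>2$, we have $\{2\}\subseteq R\subseteq[2,p)$.
\item[\rm(iic)] For $p\le2\le\qm$, we have $R=\{2\}$.
\end{enumerate}
\end{enumerate}
In the cases {\rm(ia)}, {\rm(ic)} and {\rm(iia)}, and whenever $\qm\le r\le p$,
\begin{equation}\label{product}
k_{\q,p}(r)=k_{q_1,p}(r)\cdots k_{q_m,p}(r).
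\end{equation}
\end{theorem}

The proof in \cite{CMO} starts from the linear results of \cite{DJ} and draws its upper bounds from four sources. For $\qm\le r\le p$ it uses an induction at $p=r$ followed by a duality argument. For $\qm=1$ it uses projective tensor products. For $p,\qm\le r\le2$ it estimates multiple sums of stable variables and matches the outcome with the exact values of the linear constants. For the rest of the case $r=2$ it quotes the multilinear theorems of \cite{BPV,GrMa}. An interpolation then completes (ib). We replace all four sources by the right-hand inequality below.

\begin{proposition}\label{comparison}
Let $1\le p<\infty$, $1\le q_1,\dots,q_m,r\le\infty$ and $s=\min\{p,r\}$. Then
\begin{equation}\label{sandwich}
\prod_{i=1}^m k_{q_i,p}(r)\le k_{\q,p}(r)\le k_{q_1,p}(r)\prod_{i=2}^m k_{q_i,s}(r).
\end{equation}
\end{proposition}

This is enough because conditions (a)--(d) are unaffected when $p$ is replaced by $s$. Moreover, the two ends of \eqref{sandwich} coincide when $p\le r$, so \eqref{product} follows without computing any stable moment, and it holds in case (iic) as well. Beyond textbook facts, our proof of Theorem~\ref{main} quotes only Theorem~\ref{linear}, on which the original proof also depends.

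The ingredients have clear precedents. The lower bound in \eqref{sandwich} and the case $p=r$ of the upper bound are \cite[Prop.~1.4]{CMO}, where the induction on $m$ is related to \cite[Thm.~3.1]{BPV}. The use of interpolation for (ib) is also taken from \cite{CMO}. Passing from a lattice to a weighted Lebesgue space through a norming functional is the device behind Krivine's form of Grothendieck's inequality \cite[Thm.~1.f.14]{LT}. Variants of it appear in \cite[Thm.~6]{GrMa}, \cite[Prop.~1.5]{CMO} and \cite[Section~2]{ST}. What we add is to apply this device inside the induction, to the $s$-convex lattice $L^p(\nu,\ell^r)$, so that the weight depends on the summation indices as well as on the point.

Whether $(2,p)\subseteq R$ in case (iib) was left open in \cite{CMO}. The answer depends on the second largest of the exponents $q_i$. The next result is not needed for Theorem~\ref{main}, but together they determine $R$ for all $1\le p<\infty$.

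\begin{proposition}\label{gap}
Let $m\ge2$, $\infty\ge q_1\ge\dots\ge q_m\ge1$ and $2<r<p<q_1$. Then $k_{\q,p}(r)<\infty$ if and only if $q_2<p$.
\end{proposition}

In particular, for $2<r<p<\infty$ the constant $k_{(\infty,\infty),p}(r)$ is infinite although $k_{\infty,p}(r)$ is finite. Thus $s$ cannot be replaced by $p$ in \eqref{sandwich}.

\subsection*{Structure of the article}
Sections~\ref{sec:properties} and~\ref{sec:main} contain the whole proof of Theorem~\ref{main}. The other two sections are supplements. Section~\ref{sec:gap} proves Proposition~\ref{gap}, and Section~\ref{sec:linear} recalls a short proof of Theorem~\ref{linear}, so that the reader can see what that citation involves.

\subsection*{Notation}
Function spaces are real and measures are $\sigma$-finite. The exponent conjugate to $t$ is $t'$, and $\E$ denotes expectation. A family of functions on $\Omega$ indexed by a finite set $J$ is identified with a function on $\Omega\times J$. In this way $\|\cdot\|_{p,r}$ is the norm of $L^p(\nu,\ell^r(J))$.

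\section{Two properties of $k_{\q,p}(r)$}\label{sec:properties}

\subsection{Comparison with the linear constants}

We begin with the change of density.

\begin{lemma}\label{density}
Let $p,r,s$ be as in Proposition~\ref{comparison}, let $(\Omega,\nu)$ be a measure space and let $J$ be finite. For each $G\in L^p(\nu,\ell^r(J))$ there is a $\sigma$-finite measure $\lambda$ on $\Omega\times J$ such that
\[
\|F\|_{L^s(\lambda)}\le\|F\|_{p,r}\qquad\text{for all }F\in L^p(\nu,\ell^r(J)),
\]
with equality for $F=G$.
\end{lemma}

\begin{proof}
We have $\|F\|_{p,r}^s=\big\||F|^s\big\|_{p/s,r/s}$, and $\|\cdot\|_{p/s,r/s}$ is a norm because $p/s,r/s\ge1$. Choose a functional of norm at most one on $L^{p/s}(\nu,\ell^{r/s}(J))$ that norms $|G|^s$. Since $p/s<\infty$ and $J$ is finite, it has the form $H\mapsto\sum_k\int H_kw_k\,d\nu$. Replacing $w$ by $|w|$ preserves its norm and does not decrease its value at $|G|^s$. Let $\lambda$ be $|w_k|\,d\nu$ on $\Omega\times\{k\}$.
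\end{proof}

\begin{proof}[Proof of Proposition~\ref{comparison}]
Given operators $T_i\colon L^{q_i}(\mu_i)\to L^p(\nu_i)$, define an $m$-linear operator into $L^p(\nu_1\otimes\cdots\otimes\nu_m)$ by $T(g_1,\dots,g_m)=T_1g_1\otimes\cdots\otimes T_mg_m$. By Fubini's theorem,
\[
\|T\|=\prod_i\|T_i\|,\qquad \|T[f^1,\dots,f^m]\|_{p,r}=\prod_i\|T_i[f^i]\|_{p,r}.
\]
Taking suprema over $T_i$ and $f^i$ of norm one gives the lower bound.

The upper bound follows by induction once we show that, for $m\ge2$,
\begin{equation}\label{step}
k_{\q,p}(r)\le k_{(q_1,\dots,q_{m-1}),p}(r)\;k_{q_m,s}(r).
\end{equation}
We may assume that the right-hand side is finite. Take an $m$-linear $T$ with $\|T\|\le1$ and families with $\|f^i\|_{q_i,r}\le1$. Let $J$ be the set of indices $(k_1,\dots,k_{m-1})$. For $g\in L^{q_m}(\mu_m)$, define a function $Sg$ on $\Omega\times J$ by
\[
Sg(\omega,k_1,\dots,k_{m-1})=T(f^1_{k_1},\dots,f^{m-1}_{k_{m-1}},g)(\omega).
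\]
Let $\lambda$ be the measure that Lemma~\ref{density} assigns to
\[
G=\Big(\sum_{k_m}|Sf^m_{k_m}|^r\Big)^{1/r}
\]
(a maximum if $r=\infty$). The $(m-1)$-linear operator $T(\cdot,\dots,\cdot,g)$ has norm at most $\|g\|_{q_m}$, so
\[
\|Sg\|_{L^s(\lambda)}\le\|Sg\|_{p,r}\le k_{(q_1,\dots,q_{m-1}),p}(r)\,\|g\|_{q_m}.
\]
Applying the definition of $k_{q_m,s}(r)$ to the linear operator $S\colon L^{q_m}(\mu_m)\to L^s(\lambda)$ and the family $f^m$, we get
\[
\|T[f^1,\dots,f^m]\|_{p,r}=\|G\|_{p,r}=\|G\|_{L^s(\lambda)}\le k_{q_m,s}(r)\,k_{(q_1,\dots,q_{m-1}),p}(r).
\]
This is \eqref{step}.
\end{proof}

We also record that
\begin{equation}\label{one}
k_{q,p}(r)=1\qquad\text{if }q\le r\le p<\infty.
\end{equation}
Indeed, two applications of Minkowski's inequality give
\[
\|T[f]\|_{p,r}\le\Big(\sum_k\|Tf_k\|_p^r\Big)^{1/r}\le\|T\|\Big(\sum_k\|f_k\|_q^r\Big)^{1/r}\le\|T\|\,\|f\|_{q,r}.
\]

\subsection{Interpolation in $r$}

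The next lemma is a case of the Riesz--Thorin theorem for mixed norms. We include the usual argument.

\begin{lemma}\label{interpolation}
Let $1\le p<\infty$ and $1<r_0<r<r_1<\infty$. Then
\[
k_{\q,p}(r)\le2^m\max\{k_{\q,p}(r_0),k_{\q,p}(r_1)\}.
\]
\end{lemma}

\begin{proof}
Let $\|T\|\le1$ and $\|f^i\|_{q_i,r}\le1$, and let $h$ be a family indexed like $T[f^1,\dots,f^m]$ with $\|h\|_{p',r'}\le1$. For $0<\operatorname{Re}z<1$ put
\[
f^i_k(z)=|f^i|_r\,\sgn(f^i_k)\Big(\frac{|f^i_k|}{|f^i|_r}\Big)^{rz},\qquad
h_k(z)=|h|_{r'}\,\sgn(h_k)\Big(\frac{|h_k|}{|h|_{r'}}\Big)^{r'(1-z)},
\]
with the value $0$ where $f^i_k$ or $h_k$, respectively, vanishes. These are bounded holomorphic functions of $z$ with values in complex $L^{q_i}$ and $L^{p'}$, and they equal $f^i_k$ and $h_k$ at $z=1/r$. If $\operatorname{Re}z=1/t$, then $|f^i(z)|_t=|f^i|_r$ and $|h(z)|_{t'}=|h|_{r'}$. Extend $T$ multilinearly to complex functions and set
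\[
\Phi(z)=\sum_k\int T[f^1(z),\dots,f^m(z)]_k\,h_k(z)\,d\nu.
\]
Splitting each $f^i(z)$ into real and imaginary parts, we obtain $|\Phi(z)|\le2^mk_{\q,p}(r_j)$ on the line $\operatorname{Re}z=1/r_j$, $j=0,1$. The three lines theorem bounds $|\Phi(1/r)|$ by the larger of these two numbers. It remains to take the supremum over $h$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
In each case, the set in the statement (in (iib), the set $[2,p)$) consists of those $r$ for which $(\qm,p,r)$ satisfies one of (a)--(e).

\emph{Necessity.} All the constants are at least $1$, so \eqref{sandwich} gives $k_{\qm,p}(r)\le k_{\q,p}(r)$. By Theorem~\ref{linear}, $r\in R$ implies one of (a)--(e) for $(\qm,p,r)$.

\emph{Sufficiency.} Let $s=\min\{p,r\}$. If $(\qm,p,r)$ satisfies one of (a)--(d), then all the triples $(q_i,p,r)$ and $(q_i,s,r)$ satisfy the same condition. Hence $r\in R$, by Theorem~\ref{linear} and \eqref{sandwich}. If it satisfies (e) and $\qm\le p$, then $2,p\in R$ by what was just proved, and $r\in R$ by Lemma~\ref{interpolation}. Condition (e) with $\qm>p$ occurs only in (iib), where its sufficiency is not asserted.

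\emph{The constants.} If $p\le r$, then $s=p$ and the two ends of \eqref{sandwich} coincide. If $\qm\le r\le p$, both ends equal $1$ by \eqref{one}. In particular, \eqref{product} holds whenever $r\ge\qm$. In the cases (ia), (ic) and (iia) we have $\qm\le2$, so for $r<\qm$ none of (a)--(e) holds for $(\qm,p,r)$, and both sides of \eqref{product} are infinite.
\end{proof}

\section{Proof of Proposition~\ref{gap}}\label{sec:gap}

The counterexample is built from three-valued random variables of the kind used by Rosenthal, and relies on his inequality \cite[Thm.~3]{Ros}: for $2<p<\infty$ there is a constant $K_p$ such that independent mean zero variables $X_1,\dots,X_n\in L^p$ satisfy
\begin{equation}\label{rosenthal}
\Big\|\sum_iX_i\Big\|_p\le K_p\max\Big\{\Big(\sum_i\E X_i^2\Big)^{1/2},\Big(\sum_i\E|X_i|^p\Big)^{1/p}\Big\}.
\end{equation}
We also need a monotonicity property that is well known for $m=1$.

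\begin{remark}\label{monotone}
The constant $k_{\q,p}(r)$ is nondecreasing in each $q_i$. To see this, let $q_i<t\le\infty$, $\|f^i\|_{q_i,r}=1$ and $F=|f^i|_r$. Then $F^{q_i}d\mu_i$ is a probability measure, so $g\mapsto Fg$ is a contraction from $L^t(F^{q_i}d\mu_i)$ to $L^{q_i}(\mu_i)$. It maps the family $f^i/F$, for which $\|f^i/F\|_{t,r}=1$, to $f^i$. Now compose $T$ with this contraction in the $i$-th variable.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{gap}]
Suppose that $q_2<p$, and choose $t$ with $\max\{q_2,r\}<t<p$. By \eqref{sandwich}, \eqref{one} and Theorem~\ref{linear}(e), we have $k_{\q,p}(t)\le k_{q_1,p}(t)<\infty$. Since also $k_{\q,p}(2)<\infty$, Lemma~\ref{interpolation} gives $k_{\q,p}(r)<\infty$.

Suppose now that $q_2\ge p$, and fix a finite $q$ with $p<q\le q_1$. Taking $\mu_3,\dots,\mu_m$ to be point masses and using Remark~\ref{monotone}, we see that $k_{\q,p}(r)\ge k_{(q,p),p}(r)$. We show that the latter constant is infinite.

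\emph{The operator.} Fix $N,n\in\N$. For $1\le a\le N$ let
\[
\alpha_a=2^{-a},\qquad\beta_a=\alpha_{N+1-a},\qquad\delta=\alpha_a\beta_a=2^{-N-1}.
\]
Let $(\xi_{aj})_{a=1}^N$, $j\in\N$, be independent copies of a random vector in $\R^N$ that takes each of the values $\pm e_a$ with probability $\alpha_a/2$ and is $0$ otherwise. Put $\eta_{aj}=\xi_{N+1-a,j}$. Let $\zeta_{jk}$ be independent variables that take each of the values $\pm1$ with probability $\delta/2$ and are $0$ otherwise. Define $T\colon L^q\times L^p\to L^p$ by
\[
T(f,g)=\sum_{j,k=1}^nw_{jk}\zeta_{jk},\qquad w_{jk}=\sum_{a=1}^Nu_{aj}v_{ak},
\]
where $u_{aj}=\E(f\xi_{aj})/\alpha_a$ and $v_{ak}=\E(g\eta_{ak})/\beta_a$.

\emph{Its norm.} The $\xi_{aj}$ are orthogonal and $\E\xi_{aj}^2=\E|\xi_{aj}|=\alpha_a$. Hence $\sum_{a,j}\alpha_a|u_{aj}|^2\le\|f\|_2^2$ and $|u_{aj}|\le\|f\|_\infty$, for complex $f$ as well. By the Riesz--Thorin theorem, and the same argument for $g$,
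\begin{equation}\label{coefficients}
\sum_{a,j}\alpha_a|u_{aj}|^t\le\|f\|_t^t,\qquad\sum_{a,k}\beta_a|v_{ak}|^t\le\|g\|_t^t\qquad(2\le t<\infty).
\end{equation}
Let $\|f\|_q\le1$ and $\|g\|_p\le1$. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{second}
\Big(\delta\sum_{j,k}w_{jk}^2\Big)^{1/2}\le\sum_a\Big(\alpha_a\sum_ju_{aj}^2\Big)^{1/2}\Big(\beta_a\sum_kv_{ak}^2\Big)^{1/2}\le1.
\end{equation}
Next let $M_j=\sum_a\alpha_a(|u_{aj}|^2+|u_{aj}|^q)$. Then $\sum_jM_j\le2$ by \eqref{coefficients}, and $|u_{aj}|\le(2^aM_j)^{1/t}$ for $t=2$ and $t=q$. If $M_j=0$, then $w_{jk}=0$ for all $k$. Otherwise, since $\beta_a\sum_k|v_{ak}|^p\le1$,
\begin{align*}
\Big(\delta\sum_k|w_{jk}|^p\Big)^{1/p}&\le\sum_a\alpha_a^{1/p}|u_{aj}|\\
&\le M_j^{1/p}\sum_a\min\big\{(2^aM_j)^{\frac12-\frac1p},(2^aM_j)^{\frac1q-\frac1p}\big\}\le C_1M_j^{1/p}.
\end{align*}
Here $C_1$ depends only on $p$ and $q$. Indeed, as $2<p<q$, the terms with $2^aM_j\le1$ and those with $2^aM_j>1$ form two geometric progressions whose largest terms are at most $1$. Summing over $j$, we get $\delta\sum_{j,k}|w_{jk}|^p\le2C_1^p$. Together with \eqref{second} and \eqref{rosenthal}, this yields $\|T\|\le C_2$, with $C_2$ independent of $N$ and $n$.

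\emph{The test families.} For $j,k\le n$ let
\[
f_j=\sum_a\alpha_a^{-1/r}\xi_{aj},\qquad g_k=\sum_a\beta_a^{-1/r}\eta_{ak}.
\]
By orthogonality, $T(f_j,g_k)=N\delta^{-1/r}\zeta_{jk}$. Since $p>r$,
\[
\|(T(f_j,g_k))_{j,k}\|_{p,r}\ge\|(T(f_j,g_k))_{j,k}\|_{r,r}=Nn^{2/r}.
\]
The variables $|f_j|^r$ are independent, identically distributed and bounded. Their mean is $N$, because the summands of $f_j$ have disjoint supports. By the law of large numbers and bounded convergence, $n^{-1/r}\|(f_j)_{j\le n}\|_{q,r}\to N^{1/r}$ as $n\to\infty$. Likewise $n^{-1/r}\|(g_k)_{k\le n}\|_{p,r}\to N^{1/r}$. Therefore
\[
k_{(q,p),p}(r)\ge C_2^{-1}N^{1-2/r}\qquad\text{for every }N,
\]
and the right-hand side is unbounded because $r>2$.
\end{proof}

\section{The linear case}\label{sec:linear}

The arguments in this section are classical; see \cite{MZ,GaMa,DJ}. They use Khintchine's inequality, Grothendieck's inequality $k_{\infty,1}(2)<\infty$, and the following property of independent standard symmetric $r$-stable variables $\theta_k$, $1<r<2$. The number $c_t=\|\theta_1\|_t$ is finite exactly when $t<r$, and then $\|\sum_ka_k\theta_k\|_t=c_t(\sum_k|a_k|^r)^{1/r}$ for all real $a_k$.

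Approximation by simple functions shows that $k_{q,p}(r)$ can be computed using only matrices $T\colon\ell^q_n\to\ell^p_n$, $n\in\N$. Transposition then gives $k_{q,p}(r)=k_{p',q'}(r')$ for all $1\le p,q,r\le\infty$. By this duality and Remark~\ref{monotone}, $k_{q,p}(r)$ is nondecreasing in $q$ and nonincreasing in $p$.

\begin{proof}[Proof of Theorem~\ref{linear}]
In case (a), the unit ball of $\ell^1_n(\ell^r(J))$ is the convex hull of its elements supported at a single point, and for these the inequality holds with $C=1$. In case (b), $k_{q,p}(2)\le k_{\infty,1}(2)$. Case (c) is \eqref{one}. In case (d), monotonicity reduces every $p\le\infty$ to $p=1$, where
\[
c_1\|T[f]\|_{1,r}=\E\Big\|T\sum_k\theta_kf_k\Big\|_1\le\|T\|\Big(\E\Big\|\sum_k\theta_kf_k\Big\|_q^q\Big)^{1/q}=c_q\|T\|\,\|f\|_{q,r}.
\]
Case (e) is dual to (d).

Conversely, suppose that $q>1$, $p<\infty$ and none of (b)--(e) holds. These assumptions are invariant under duality, so we may take $r<2$. Then either $r<q$ or $p<q=r$.

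If $r<q$, put $t=\min\{q,2\}>r$ and map the unit vectors $e_k$ of $\ell^t_n$ to independent random signs $\varepsilon_k\in L^p$. By Khintchine's inequality these operators are bounded uniformly in $n$, whereas $\|(e_k)_k\|_{t,r}=n^{1/t}$ and $\|(\varepsilon_k)_k\|_{p,r}=n^{1/r}$. Hence $k_{q,p}(r)\ge k_{t,p}(r)=\infty$.

If $p<q=r$, the operator $\ell^r_n\to L^p$, $e_k\mapsto\theta_k$, has norm $c_p$, so
\[
c_p\,k_{r,p}(r)\ge\Big\|\Big(\frac1n\sum_{k=1}^n|\theta_k|^r\Big)^{1/r}\Big\|_p.
\]
Since $\E|\theta_1|^r=\infty$, the right-hand side tends to infinity, by the law of large numbers and Fatou's lemma.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BPV} F.~Bombal, D.~P\'erez-Garc\'ia and I.~Villanueva, \emph{Multilinear extensions of Grothendieck's theorem}, Q. J. Math. \textbf{55} (2004), 441--450.

\bibitem{CMO} D.~Carando, M.~Mazzitelli and S.~Ombrosi, \emph{Multilinear Marcinkiewicz-Zygmund inequalities}, J. Fourier Anal. Appl. \textbf{25} (2019), 51--85. Statements are numbered as in arXiv:1611.08284.

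\bibitem{DJ} A.~Defant and M.~Junge, \emph{Best constants and asymptotics of Marcinkiewicz-Zygmund inequalities}, Studia Math. \textbf{125} (1997), 271--287.

\bibitem{GaMa} J.~Gasch and L.~Maligranda, \emph{On vector-valued inequalities of the Marcinkiewicz-Zygmund, Herz and Krivine type}, Math. Nachr. \textbf{167} (1994), 95--129.

\bibitem{GrMa} L.~Grafakos and J.~M.~Martell, \emph{Extrapolation of weighted norm inequalities for multivariable operators and applications}, J. Geom. Anal. \textbf{14} (2004), 19--46.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces II: Function Spaces}, Springer, 1979.

\bibitem{MZ} J.~Marcinkiewicz and A.~Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. \textbf{32} (1939), 115--121.

\bibitem{Ros} H.~P.~Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

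\bibitem{ST} E.~A.~S\'anchez P\'erez and P.~Tradacete, \emph{$(p,q)$-regular operators between Banach lattices}, arXiv:1708.03363.

\end{thebibliography}

\end{document}
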